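\documentclass[runningheads,a4paper]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\eps}{\ensuremath{\epsilon}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\mainmatter

\title{A Short Proof that Well-Supported Nash Equilibria below 2/3 need Polylogarithmic Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Polylogarithmic Support Bounds}
\institute{}
\maketitle

\begin{abstract}
Anbalagan, Norin, Savani and Vetta~\cite{ANSV13} proved that, for every $\eps<\frac23$, some
win-lose games have no $\eps$-well-supported Nash equilibrium whose supports are smaller than
$\Omega(\sqrt[3]{\log n})$. They combined a random tournament with an extremal theorem on
bipartite digraphs. We give a short, self-contained proof. The random game is replaced by an
explicit one, in which good responses are obtained by taking unions and short cycles are
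excluded by one chain of inclusions. The extremal theorem is obtained by averaging one
inequality over pairs of rows. A longer chain of inclusions gives a polylogarithmic lower bound
for every $\eps<1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a Nash equilibrium of a bimatrix game, the players randomize only over best responses. An
\emph{$\eps$-well-supported Nash equilibrium} ($\eps$-WSNE) lets them also use pure strategies
that fall short of a best response by at most $\eps$. This is more demanding than an
\emph{$\eps$-Nash equilibrium}, which bounds the shortfall only on average.

The two notions behave differently when the supports must be small. Suppose that payoffs lie in
$[0,1]$ and that each player has at most $n$ strategies. Two strategies per player always suffice
for a $\frac12$-Nash equilibrium~\cite{DMP09}, although logarithmically many may be needed below
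$\frac12$~\cite{Alt94,FNS07}. For an $\eps$-WSNE, supports of cardinality $O(\eps^{-2}\log n)$
always suffice~\cite{KS10}. Anbalagan, Norin, Savani and Vetta~\cite{ANSV13} showed that
$\Omega(\sqrt[3]{\log n})$ may be needed for any $\eps<\frac23$, even in win-lose games. Later,
Anbalagan, Huang, Lovett, Norin, Vetta and Wu~\cite{AHLNVW15} used a theorem of
Haight~\cite{Hai73} from additive number theory to rule out constant supports for every $\eps<1$.
Their theorem does not state a rate of growth.

The proof in~\cite{ANSV13} has two parts. The first uses a random tournament to build a game
whose digraph has no short cycles, and in which every strategy of small support has a response
with payoff $1$. The second is a bipartite analogue of the Caccetta-H\"aggkvist
conjecture~\cite{CH78}, stating that minimum in-degree above one third of a side forces a cycle
of length at most four. Seymour and Spirkl~\cite{SS18} reproved and generalized this analogue by
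counting third neighbourhoods. Their conjectured extension to longer cycles has recently been
proved; see Ai, Gutin, Hao and Liu~\cite{AGHL26}.

\subsection{Our Results}

We reprove the main theorem of~\cite{ANSV13}, stated below as Theorem~\ref{thm:main}. We keep
the two-part plan of that paper and simplify both parts. No outside result is used.

First, our game is explicit. A row names an element and a set, and a column names two sets.
Neither a tournament nor a probabilistic existence argument is needed. The game can be seen as an
iterated form of the element-against-subset games behind the logarithmic lower bounds
of~\cite{Alt94,FNS07}.

Second, we prove the extremal theorem directly for mixed strategies, in a few lines. This
removes the choice of an extremal vertex, the analysis of its neighbourhoods, and the passage to
rational weights and a blown-up graph. The quadratic inequality~(\ref{eq:avg}) that ends our
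argument appears, in unweighted form, in~\cite{SS18}, where degrees are also equalized first. Our
contribution here is its derivation from a pointwise inequality for two rows.

For the explicit game, the constant in the $\Omega$-notation depends on $\eps$. The games
of~\cite{ANSV13} give an absolute constant, and we recover this too, in one further paragraph at
the end of Section~\ref{sec:main}.

Finally, Section~\ref{sec:all} extends the construction to give a polylogarithmic bound for every
$\eps<1$. This strengthens the game-theoretic result of~\cite{AHLNVW15} and avoids Haight's
theorem. It plays no part in the proof of Theorem~\ref{thm:main}.

\section{A Short Proof of the Lower Bound on Support Size}\label{sec:main}

A \emph{win-lose game} is a bimatrix game in which every payoff is $0$ or $1$. Let ${\bf p}$ and
${\bf q}$ be mixed strategies of the row and column players. The \emph{payoff} of a row is its
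expected payoff against ${\bf q}$, and the payoff of a column is its expected payoff against
${\bf p}$. For $\eps\ge0$, the pair $({\bf p},{\bf q})$ is an \emph{$\eps$-WSNE} if every row in
the support of ${\bf p}$ has payoff within $\eps$ of the best row, and every column in the support
of ${\bf q}$ has payoff within $\eps$ of the best column. As in~\cite{ANSV13}, a lower bound on
the supports refers to the larger of the two.

\begin{theorem}[\cite{ANSV13}]\label{thm:main}
Let $\eps<\frac23$. For every large $n$, there is an $n\times n$ win-lose game in which every
$\eps$-WSNE has a support of cardinality $\Omega(\sqrt[3]{\log n})$.
\end{theorem}

We view a win-lose game as a bipartite digraph on its rows and columns, writing $s\to t$ when $t$
earns $1$ against $s$. A \emph{closed $4$-walk} consists of rows $u,v$ and columns $x,y$, not
necessarily distinct, with $u\to x\to v\to y\to u$.

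\medskip
\noindent{\tt The Construction.}\\
Fix positive integers $k$ and $N$, and let $[N]=\{1,\dots,N\}$. The rows of the game $G(k,N)$ are
the pairs $(i,S)$ and its columns are the pairs $(X,T)$, where
\[
i\in[N],\qquad X,S,T\subseteq[N],\qquad |X|\le k,\quad |S|\le k^2,\quad |T|\le k^3 .
\]
The arcs are given by
\begin{align*}
(i,S)\to(X,T) &\quad\text{if and only if}\quad i\in X \text{ and } S\subseteq T,\\
(X,T)\to(i,S) &\quad\text{if and only if}\quad X\subseteq S \text{ and } i\notin T.
\end{align*}
Each player has at most $4^N$ strategies. We need two properties of this game.

\begin{lemma}\label{lem:cover}
If ${\bf p}$ and ${\bf q}$ have supports of cardinality at most $k$ in $G(k,N)$, then some column
has payoff $1$ and some row has payoff at least $1-k^3/N$.
\end{lemma}
\begin{proof}
Let $(i_j,S_j)$ be the rows in the support of ${\bf p}$. The column
$(\bigcup_j\{i_j\},\bigcup_j S_j)$ earns $1$ against all of them.

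Let $(X_j,T_j)$ be the columns in the support of ${\bf q}$. Every $T_j$ has at most $k^3$
elements, so by averaging some $i\in[N]$ lies in $T_j$ with ${\bf q}$-probability at most
$k^3/N$. The row $(i,\bigcup_j X_j)$ earns $1$ whenever $i\notin T_j$. \qed
\end{proof}

\begin{lemma}\label{lem:walk}
The game $G(k,N)$ has no closed $4$-walk.
\end{lemma}
\begin{proof}
If $(i,S)\to(X,T)\to(i',S')\to(X',T')$, then $i\in X\subseteq S'\subseteq T'$. So there is no arc
from $(X',T')$ to $(i,S)$. \qed
\end{proof}

Next comes the extremal theorem of~\cite{ANSV13}, in weighted form.

\begin{theorem}\label{thm:third}
Let ${\bf p}$ and ${\bf q}$ be mixed strategies in a win-lose game with no closed $4$-walk. Then
some pure strategy in one of their supports has payoff at most $\frac13$.
\end{theorem}
\begin{proof}
Suppose not, and discard all strategies outside the supports. Let $\E$ denote expectation over a
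column $x$ drawn from ${\bf q}$. For each row $u$, define two functions of $x$,
\[
f_u(x)=c_u\cdot{\bf 1}[x\to u]\qquad\text{and}\qquad g_u(x)={\bf 1}[u\to x],
\]
where $c_u\in(0,1)$ is chosen so that $\E f_u=\frac13$. This is possible because $u$ has payoff
greater than $\frac13$.

As there is no closed $4$-walk, $u\to x\to u$ never occurs, so $f_u+g_u\le1$. For the same
reason, given any rows $u$ and $v$, one of the products $f_ug_v$ and $f_vg_u$ is identically
zero. If it is, say, the second, then
\[
f_uf_v+f_ug_v+f_vg_u\;=\;f_u\,(f_v+g_v)\;\le\; f_u .
\]
In either case, therefore, $\E[f_uf_v+f_ug_v+f_vg_u]\le\frac13$. Multiply by $p_up_v$ and sum
over all $u$ and $v$. With $f=\sum_u p_uf_u$ and $g=\sum_u p_ug_u$, this gives
\begin{equation}\label{eq:avg}
\E[f^2]+2\,\E[fg]\;\le\;\tfrac13 .
\end{equation}
But $\E f=\frac13$, and $g(x)>\frac13$ because $g(x)$ is the payoff of column $x$. Hence
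$\E[f^2]\ge\frac19$ and $2\,\E[fg]>\frac29$, contradicting~(\ref{eq:avg}). \qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Put $\delta=\frac23-\eps$, $k=\lfloor(\frac{\delta}{4}\log_2 n)^{1/3}\rfloor$ and
$N=\lfloor k^3/\delta\rfloor+1$. For large $n$ we have $k\ge1$, so $N\le 2k^3/\delta$ and
$4^N\le n$. Duplicate strategies of $G(k,N)$ until it is an $n\times n$ game; this preserves
Lemmas~\ref{lem:cover} and~\ref{lem:walk}.

Suppose that an $\eps$-WSNE has both supports of cardinality at most $k$. By
Lemma~\ref{lem:cover}, each player has a response with payoff greater than $1-\delta$. So every
strategy in the supports has payoff greater than $1-\delta-\eps=\frac13$. This contradicts
Lemma~\ref{lem:walk} and Theorem~\ref{thm:third}. \qed

\medskip
\noindent{\tt An Absolute Constant.}\\
To handle all $\eps<\frac23$ at once, apply Theorem~\ref{thm:third} to the tournament game
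of~\cite{ANSV13} instead. For completeness we verify its properties, using the union bound of
Erd\H{o}s~\cite{Erd63}. Let $K=k^2$ and $N=8^K$. In a random tournament on $[N]$, the probability
that some $K$-set has no node beating all of its members is at most
$N^K(1-2^{-K})^{N-K}$. This is less than $1$, because
\[
K\ln N<3K^2\le 4^K-1<(N-K)2^{-K}.
\]
Fix a tournament with no such $K$-set. Take its nodes as rows and its $k$-sets as columns. Put
$u\to X$ if $u\in X$, and $X\to u$ if $u$ beats every member of $X$. Any $k$ rows, and any $k$
columns, have a common out-neighbour. A closed $4$-walk $u\to X\to v\to Y\to u$ would make $u$ and
$v$ beat each other, so there is none. In an $\eps$-WSNE with both supports of cardinality at most
$k$, every strategy used would have payoff at least $1-\eps>\frac13$, contrary to
Theorem~\ref{thm:third}. Each player has at most $N^k=8^{k^3}$ strategies. Taking
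$k=\lfloor\sqrt[3]{\log_8 n}\rfloor$ and duplicating strategies gives one $n\times n$ game in
which, for all $\eps<\frac23$, every $\eps$-WSNE has a support larger than $\sqrt[3]{\log_8 n}$.

\section{A Lower Bound for Every $\eps<1$}\label{sec:all}

Lengthening the chain in Lemma~\ref{lem:walk} excludes longer cycles, at the cost of a smaller
exponent. Note that for every $\eps<1$ there is an integer $m$ as in the next theorem.

\begin{theorem}\label{thm:all}
Let $0\le\eps<1$, and let $m\ge1$ be an integer with $\eps^m<1-\eps$. For every large $n$, there
is an $n\times n$ win-lose game in which every $\eps$-WSNE has a support of cardinality
$\Omega\big((\log n)^{1/(2m-1)}\big)$, where the constant depends on $\eps$ and $m$.
\end{theorem}
\begin{proof}
Put $\delta=1-\eps-\eps^m$ and $N=\lfloor mk^{2m-1}/\delta\rfloor+1$. A row is a tuple
$(S_0,S_2,\dots,S_{2m-2})$ and a column is a tuple $(S_1,S_3,\dots,S_{2m-1})$, where
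$S_j\subseteq[N]$, $|S_j|\le k^j$ and $|S_0|=1$. There is an arc from the row to the column if
$S_j\subseteq S_{j+1}$ for all even $j$. There is an arc from the column to the row if
$S_j\subseteq S_{j+1}$ for all odd $j<2m-1$, and $S_0$ is disjoint from every set of the column.
Each player has at most $2^{mN}$ strategies. So we may take
$k=\Omega((\log n)^{1/(2m-1)})$ and duplicate strategies to obtain an $n\times n$ game.

Consider a walk from a row $u$ with $S_0=\{i\}$. After $j\le 2m-1$ steps, the set $S_j$ of the
current vertex contains $i$. If that vertex is a column, it therefore has no arc to $u$. Thus
there is no closed walk of positive length at most $2m$.

Suppose that $({\bf p},{\bf q})$ is an $\eps$-WSNE with both supports of cardinality at most $k$.
Taking unions as in Lemma~\ref{lem:cover} gives a column with payoff $1$. The sets of any column
contain at most $mk^{2m-1}<\delta N$ elements in total, so unions and averaging also give a row
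with payoff greater than $1-\delta$. Hence the columns in the support have payoff at least
$1-\eps$, and the rows in the support have payoff greater than $1-\delta-\eps=\eps^m$.

Draw rows $u_1,\dots,u_m$ independently from ${\bf p}$. Among them is a row $w$ that is not the
end of a two-arc walk from any $u_t$; otherwise, tracing such walks backwards would produce a
closed walk of length at most $2m$. Having chosen $w$, draw an independent column $x$ from
${\bf q}$. Then $x\to w$ with probability greater than $\eps^m$. But $x\to w$ implies that none of
the arcs $u_t\to x$ is present. For each fixed $x$ in the support, this last event has probability
at most $\eps^m$, a contradiction. \qed
\end{proof}

\section{Conclusion}

The lower bound of~\cite{ANSV13} follows from taking unions, one chain of inclusions and one
application of the Cauchy-Schwarz inequality. The exponent $\frac13$ has a simple source in our
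game: an element passes through three sets before the walk can close, and each set is $k$ times
larger than the one before. It would be interesting to know whether this exponent is optimal for
$\eps$ just below $\frac23$, and more generally how the best exponent depends on $\eps$.

\end{document}
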